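# A Short Proof of the Degree, Diameter and Weight Tradeoff for Euclidean Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ESA'10, Solomon and Elkin [SE14] showed that every set of $n$ points in $\mathbb R^d$ has a $(1+\epsilon)$-spanner with $O(n)$ edges, degree $O(k)$, diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log_k n\cdot\log n)$. They also gave a complementary tradeoff for larger diameters, and built both spanners in $O(n\log n)$ time. Their proof develops 1-spanners for general tree metrics and applies them to the trees of the Dumbbell Theorem.

We give a short, self-contained proof of both tradeoffs that uses neither tool. We shortcut only the *list of leaves* of a quadtree. A path in this list may zigzag, but following a few tree edges makes the loss negligible. The same argument yields the optimal lightness $O(k\log_k n)$, which Elkin and Solomon [ES15] later obtained by a substantial further construction.

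## 1 Introduction

### 1.1 Euclidean Spanners

Let $S$ be a set of $n$ points in $\mathbb R^d$, and let $G$ be a graph on $S$ whose edges are weighted by Euclidean length. We call $G$ a *$(1+\epsilon)$-spanner with diameter $\Lambda$* if any $p,q\in S$ are joined by a path with at most $\Lambda$ edges and weight at most $(1+\epsilon)\|p-q\|$. The *lightness* of $G$ is its total weight divided by the weight of a minimum spanning tree of $S$.

In STOC'95, Arya et al. [ADMSS95] combined constant degree with diameter $O(\log n)$ and lightness $O(\log^2 n)$. Solomon and Elkin [SE14] extended this result to tradeoffs I and II of Table 1. These form their main theorem (Corollary 3.2 in the arXiv version). Elkin and Solomon [ES15] then removed a factor of $\log n$ from the lightness, which makes the first tradeoff optimal. For constant $k$, simpler proofs of the optimal bound were found by Chan, Li and Ning [CLN12] and by Solomon [Sol12]; see also [CLNS15].

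| Reference | Degree | Diameter | Lightness |
|---|---|---|---|
| [ADMSS95] | $1$ | $\log n$ | $\log^2 n$ |
| [SE14], I | $k$ | $\log_k n+\alpha(k)$ | $k\log_k n\cdot\log n$ |
| [SE14], II | $1$ | $k\log_k n$ | $\log_k n\cdot\log n$ |
| [CLN12, Sol12] | $1$ | $\log n$ | $\log n$ |
| [ES15], **and this paper** | $k$ | $\log_k n+\alpha(k)$ | $k\log_k n$ |

*Table 1: Bounds for $(1+\epsilon)$-spanners with $O(n)$ edges, up to constant factors.*

We derive every row of the table from one construction, which runs in $O(n\log n)$ time. It also gives the bounds of [SE14] for random point sets. Our contribution is the proof, as the bounds are known. We treat Euclidean point sets only, and do not reprove the results of these papers on tree metrics or doubling metrics.

### 1.2 Our and Previous Techniques

In [SE14], a spanner path climbs a dumbbell tree and then descends it. The main work is to shortcut an arbitrary tree while controlling the degree, weight and number of edges. This takes a special tree decomposition and a separate recursive construction for each tradeoff. The Dumbbell Theorem, whose proof occupies a chapter of [NS07], is used as a black box. So are the weight bound for dumbbell trees and inverse-Ackermann shortcuts for trees.

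The later proofs build on [SE14]. The construction of [ES15] takes a spanner with the required degree and diameter as input, and uses a 1-dimensional spanner along an MST tour to help reduce its weight. The shortest argument we know, that of [Sol12], covers constant $k$. It invokes both the tree spanners of [SE14] and the bounded-degree spanner of Gottlieb and Roditty [GR08].

We observe that trees need not be shortcut at all. Suppose we wish to travel from a leaf $p$ to an ancestor $u$ whose quadtree cell has diameter $\delta$. The leaves below $u$ form an interval in the leaf order. An $h$-hop spanner for this order therefore gives a path that stays inside the cell. Its weight may be $h\delta$, which is too large by a factor of $h$. So we aim instead at the ancestor of $p$ lying $O(\log h)$ levels below $u$, whose cell has diameter at most $\delta/h$, and finish along the tree. The weight drops to $O(\delta)$, and the number of hops remains $O(h)$.

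The other ingredients are known.

- The shifted quadtrees are those of Chan [Cha98]. Chan, Har-Peled and Jones [CHJ20] used them to obtain simple bounded-degree spanners through locality-sensitive orderings.
- One-dimensional spanners were placed on such orderings in [BHO18, FL22]. Used directly, this approach incurs an error that grows with the number of hops. See also [LMST25], where path constructions are adapted to ultrametrics.
- Keeping shortcuts only at small scales, to save weight, is an idea of [CLN12].
- The choice of representatives follows [ADMSS95]. Charging weight to the sum of cluster sizes is standard for net-trees; see [Sol12], which also treats random points this way.
- Section 2 is a variant of the 1-dimensional construction of [SE14], with no weight analysis.

### 1.3 Structure of the Paper

Sections 2 and 3 prove the elementary facts that we need about lists and quadtrees. Section 4 contains the construction and its analysis. For completeness, Appendix A reproves a classical bound of Yao, and Appendix B shows that the running time does not depend on bit operations.

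### 1.4 Preliminaries

The dimension $d$ and $\epsilon\in(0,1]$ are constants, and $k$ is an integer with $2\le k\le n$. Logarithms are binary unless a base is shown. We write $W$ for the weight of a minimum spanning tree of $S$. After scaling and translating, $S\subset[0,1)^d$ and $W\ge 1/2$.

Let $A(0,j)=2j$, and for $i,j\ge1$ let $A(i,0)=1$ and $A(i,j)=A(i-1,A(i,j-1))$. The inverse Ackermann function is $\alpha(m)=\min\{a\ge1: A(a,a)\ge m\}$.

## 2 1-Spanners for 1-Dimensional Spaces

A *list* is a finite linearly ordered set. A graph on a list has *monotone diameter* at most $h$ if any two elements are joined by a monotone path with at most $h$ edges. The following classical result places no bound on the degree.

**Theorem 2.1** ([Yao82, AS87]; see Appendix A). *Every $m$-element list has a graph with $O(m)$ edges and monotone diameter $O(\alpha(m))$. It can be built in $O(m)$ time.*

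The next lemma bounds the degree, but allows more edges.

**Lemma 2.2.** *Every $m$-element list has a graph with degree at most $k+3$ and monotone diameter $O(1+\log_k m)$. It can be built in $O(km)$ time.*

**Proof.** Join consecutive elements, and then process the whole list as follows. To process an interval $I$, select its two ends and every $\lceil |I|/k\rceil$-th element. Join these at most $k+2$ elements pairwise, and recursively process each maximal run of unselected elements. Every element is selected exactly once, which gives the degree and time bounds. Runs have fewer than $|I|/k$ elements, so the recursion has $\ell\le1+\log_k m$ levels.

Each element of a processed interval reaches either end of that interval monotonically in at most $2\ell$ hops. Indeed, a selected element needs at most one hop. An unselected element goes recursively to the appropriate end of its run, and then needs at most two more.

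Given $x<y$, consider the smallest processed interval containing both. Some of its selected elements lie in $[x,y]$. The first of these is reached from $x$ in at most $2\ell+1$ hops, and the last is reached from $y$ in the same way. These two elements are equal or adjacent. ∎

Now cut an $n$-element list into blocks of $k$ consecutive elements, the last possibly shorter. Apply Theorem 2.1 inside each block, where the degree is automatically below $k$. Apply Lemma 2.2 to the list of the $O(n/k)$ first and last elements of blocks, which adds $O(n)$ edges. A monotone path between different blocks goes to the end of its block, then to the start of the target block, and then to the target. We have proved the following.

**Corollary 2.3.** *Every $n$-element list has a graph with $O(n)$ edges, degree $O(k)$ and monotone diameter $h=O(\log_k n+\alpha(k))$. It can be built in $O(n)$ time.*

## 3 Shifted Quadtrees

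A *hierarchy* is an ordered binary tree whose vertices are nonempty subsets of $S$. The root is $S$, the leaves are the singletons, and each internal vertex is the disjoint union of its two children. Thus every vertex is an interval in the left-to-right order of the leaves. Each vertex $v$ carries a *label* $\delta(v)\ge\max_{p,q\in v}\|p-q\|$, and leaves have label $0$.

**Lemma 3.1.** *There are integer constants $g,C\ge1$ and a family of $O(1)$ hierarchies, computable in $O(n\log n)$ time, with the following properties.*

1. *Along a downward path labels never increase, and $\delta(v)\le\delta(u)/2$ whenever $v$ is $g$ levels below $u$.*
2. *In each hierarchy the labels sum to $O(W\log n)$.*
3. *For distinct $p,q\in S$, in some hierarchy the lowest common ancestor of $p$ and $q$ has label at most $C\|p-q\|$.*

**Proof.** Let $D=2d+1$. For each $j\in\{0,\dots,D-1\}$, recursively bisect the cube $[-j/D,\,2-j/D)^d\supset S$ into half-open boxes, cycling through the $d$ axes. The boxes obtained after a multiple of $d$ bisections are cubes, which we call *$j$-cells*. The vertices of the hierarchy $T_j$ are the distinct nonempty intersections of $S$ with boxes. The children of an internal vertex $v$ are given by the two halves of the smallest box containing $v$. Let $\delta(v)$ be $\sqrt d$ times the side of the smallest $j$-cell containing $v$.

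*Property 1.* A cell is the smallest cell of at most $d$ vertices on a downward path. Cell sides are powers of two, so we may take $g=d$.

*Property 2.* A walk around the minimum spanning tree has length $2W$. Cut it into at most $2W/s+1$ pieces of length at most $s$. Each piece meets at most $2^d$ of the $j$-cells of side $s$. Hence the number of such cells that meet $S$ is at most
$$2^d(2W/s+1).\tag{1}$$
This is $O(W/s)$, since $s\le2$ and $W\ge1/2$. A cell is the smallest cell of fewer than $2^d$ vertices, so each side length contributes $O(W)$ to the sum of labels. There are $O(\log n)$ side lengths $s\ge1/n$. As there are only $n-1$ internal vertices, all smaller side lengths together contribute at most $\sqrt d=O(W)$.

*Property 3* (following [Cha98]). Take $C=2Dd$. If $D\|p-q\|\ge1$, then every label is at most $2\sqrt d\le C\|p-q\|$. Otherwise choose $s=2^{-i}\le1$ with $D\|p-q\|<s\le2D\|p-q\|$. The walls of the $j$-cells of side $s$ lie at coordinates in
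$$s\mathbb Z-j/D=(s/D)\,(D\mathbb Z-2^ij).$$
Since $D$ is odd, the numbers $2^ij$ are distinct modulo $D$. Parallel walls belonging to different values of $j$ are therefore at least $s/D>\|p-q\|$ apart. So along each axis, at most one value of $j$ separates $p$ from $q$. As $D>d$, for some $j$ a $j$-cell of side $s$ contains both points.

*Running time.* The tree $T_j$ is a compressed quadtree in which each branching is replaced by a binary tree of constant size. It can be built in $O(n\log n)$ time with the usual bit operations [HP11, Chapter 2]. Appendix B avoids these operations. ∎

We will use Property 1 in the following form.

**Corollary 3.2.** *On a downward path starting at $u$, the labels sum to at most $2g\,\delta(u)$. For any $\lambda\ge1$, at most $g\lceil\log\lambda\rceil$ of them exceed $\delta(u)/\lambda$.*

## 4 Euclidean Spanners

### 4.1 The Basic Scheme

We build one graph for each hierarchy of Lemma 3.1, and our spanner is their union.

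Fix a hierarchy. Give each vertex $v$ a *representative* $r(v)\in v$. A leaf represents itself, and an internal vertex is represented by the last point of its left child. Each point represents at most two vertices: its own leaf, and its lowest common ancestor with the next point. To *join* two vertices means to add an edge between their representatives, if these are distinct.

Let $\sigma=O(W\log n)$ be the sum of all labels, and set
$$\tau=\frac{k\sigma}{n},\qquad t=\lfloor\log k\rfloor,\qquad c=g\left\lceil\log\frac{(4g+4)C}{\epsilon}\right\rceil .$$
Call a vertex *large* if its label exceeds $\tau$. There are at most $n/k$ large vertices, and every ancestor of a large vertex is large. The graph has three kinds of edges.

- **Local edges.** For each vertex $z$, join all pairs among $z$ and its descendants at most $c$ levels below it.
- **Jump edges.** Join each large vertex $z$ to all its descendants at most $t$ levels below it.
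- **List edges.** Apply Corollary 2.3 to the leaf order, and keep the edges of weight at most $\tau$.

### 4.2 Number of Edges, Degree and Weight

A vertex $z$ creates $O(1)$ local edges and, if it is large, at most $2^{t+1}\le2k$ jump edges. Since at most $n/k$ vertices are large, the three kinds of edges number $O(n)$ in total. Given the hierarchy, they can be listed in $O(n)$ time.

Each vertex is joined to $O(1)$ vertices by local edges, and to at most $2k+t$ by jump edges. Each point represents at most two vertices and has $O(k)$ list edges. So the degree is $O(k)$.

A local or jump edge created by $z$ has both endpoints in $z$, and so weighs at most $\delta(z)$. These edges weigh $O(k\sigma)$ in total. The list edges weigh $O(n\tau)=O(k\sigma)$. Hence the lightness is $O(k\log n)$.

All these bounds also hold for the union of the $O(1)$ graphs.

### 4.3 Stretch and Diameter

**Lemma 4.1.** *For every vertex $u$ and point $p\in u$, there is a path from $p$ to $r(u)$ with $O(\log_k n+\alpha(k))$ edges and weight at most $(2g+1)\delta(u)$.*

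**Proof.** Let $h\ge 1$ be as in Corollary 2.3. Walk down from $u$ towards the leaf $p$, and stop at the first vertex $x$ with
$$\delta(x)\le\min\{\tau,\ \delta(u)/h\}.$$
Such a vertex exists because leaves have label $0$.

Take the monotone path from $p$ to $r(x)$ given by Corollary 2.3. Since $x$ is an interval of the leaf order, this path stays inside $x$. Each of its edges thus weighs at most $\delta(x)\le\tau$, and was kept. The path has at most $h$ edges and weight at most $h\,\delta(x)\le\delta(u)$.

Next, climb from $x$ to $u$. Use local edges, one level at a time, until reaching $u$ or a large vertex. From there use jump edges, $t$ levels at a time, with a possibly shorter last jump. A step arriving at a vertex $y$ weighs at most $\delta(y)$. By Corollary 3.2, the climb weighs at most $2g\,\delta(u)$.

It remains to count the steps, again using Corollary 3.2. By the choice of $x$, each vertex of the climb above $x$ that is not large has label greater than $\delta(u)/h$. So there are at most $g\lceil\log h\rceil+1$ local steps. Each large vertex has label greater than $\tau\ge\sigma/n\ge\delta(u)/n$. So there are at most $\lceil g\lceil\log n\rceil/t\rceil=O(\log_k n)$ jumps. ∎

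Now let $p,q\in S$ be distinct. Choose a hierarchy in which their lowest common ancestor $z$ satisfies $\delta(z)\le C\|p-q\|$. Descend $c$ levels from $z$ towards $p$, stopping early if the leaf is reached, and call the resulting vertex $u$. Define $v$ in the same way for $q$. By Property 1 and the choice of $c$,
$$\delta(u),\,\delta(v)\le\frac{\epsilon}{4g+4}\|p-q\|.$$
The vertices $u$ and $v$ are joined by a local edge, of weight at most $\|p-q\|+\delta(u)+\delta(v)$. Attach to it the paths of Lemma 4.1 from $p$ to $r(u)$ and from $r(v)$ to $q$. The resulting path has $O(\log_k n+\alpha(k))$ edges and weight at most
$$\|p-q\|+(2g+2)\bigl(\delta(u)+\delta(v)\bigr)\le(1+\epsilon)\|p-q\|.$$
This completes the proof of the following theorem.

**Theorem 4.2.** *Given $n$ points in $\mathbb R^d$, a constant $\epsilon>0$ and $2\le k\le n$, one can build in $O(n\log n)$ time a $(1+\epsilon)$-spanner with $O(n)$ edges, degree $O(k)$, diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log n)$.*

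### 4.4 The Two Tradeoffs

**Corollary 4.3** (the main theorem of [SE14], with the lightness of [ES15]). *In the same setting, one can build in $O(n\log n)$ time $(1+\epsilon)$-spanners with $O(n)$ edges and each of the following sets of guarantees.*

- **I.** *Degree $O(k)$, diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log_k n)$.*
- **II.** *Degree $O(1)$, diameter $O(k\log_k n)$ and lightness $O(\log_k n\cdot\log n)$.*

**Proof.** For I, apply Theorem 4.2 with $k'=\lceil\sqrt k\,\rceil\le k$. Then $\log_{k'}n\le2\log_k n$, and $k'\log n=k'\log k\cdot\log_k n=O(k\log_k n)$. For II, apply it with parameter $2$, and note that $\log n\le k\log_k n$ and $\log_k n\ge1$. ∎

Our last corollary contains all three bounds of [SE14] for random point sets.

**Corollary 4.4.** *If $d\ge2$ and the points are independent and uniform in the unit cube, then with high probability the lightness in Theorem 4.2 is $O(k)$.*

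**Proof.** The weight is $O(k\sigma)$ per hierarchy, so it suffices to show $\sigma=O(W)$. For each $j$ there are $(2/s)^d$ cells of side $s$. Side lengths $s\ge n^{-1/d}$ therefore contribute $\sum_s O(s^{1-d})=O(n^{1-1/d})$ to $\sigma$. The remaining vertices contribute $O(n\cdot n^{-1/d})$.

To bound $W$, let $s$ be the largest power of two with $s\le n^{-1/d}$. The unit cube consists of $M\ge n$ cells of side $s$, with $j=0$. The probability that some $m=\lfloor n/4\rfloor$ of them cover $S$ is at most $(eM/m)^m(m/M)^n\le(e/64)^{n/4}$. Otherwise (1) gives $W=\Omega(ns)=\Omega(n^{1-1/d})$. In particular, for large $n$ no rescaling is needed. ∎

# Appendix

## A Sparse 1-Spanners for Lists

We recall the standard argument for the bounds of Theorem 2.1. For the linear-time implementation, see [AS87] or [NS07, Chapter 12].

**Claim A.1.** *A list of $m\le A(i,j)$ elements has a graph with at most $(2i+1)jm$ edges and monotone diameter at most $2i+1$.*

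**Proof.** We use lexicographic induction on $(i,j)$.

*Basis.* If $i=0$, then $m\le2j$ and a clique suffices. If $j=0$, then $m\le1$.

*Induction Step.* Let $B=A(i,j-1)$ and mark every $B$-th element. There are at most $m/B\le A(i-1,B)$ marked elements, so the graph for $(i-1,B)$ connects them with at most $(2i-1)m$ edges. Join each unmarked element to the nearest marked element on each side, where one exists, using at most $2m$ edges. On each maximal unmarked run use the graph for $(i,j-1)$, for a total of at most $(2i+1)(j-1)m$ edges. These three bounds sum to $(2i+1)jm$. Two elements in a common run are handled by induction, and any other pair needs at most $1+(2i-1)+1$ hops. ∎

For the list $1,\dots,m$, let $a=\alpha(m)$ and apply the claim with $i=j=a$ to the multiples of $a^2$. This uses at most $3m$ edges. Add all edges $(x,x+1)$ and $(x,x+a)$. They traverse any distance below $a^2$ monotonically in at most $2a$ hops. The resulting graph has at most $5m$ edges and monotone diameter at most $6a+1$.

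## B Hierarchies without Bit Operations

Here we prove Lemma 3.1 on a real RAM with only arithmetic and comparisons. Instead of shifting a grid, we choose its walls greedily.

**The cuts.** Let $X$ be the set of all coordinates of points of $S$. A *cut* is a real number $\xi$ with a *color* in $\{0,\dots,d\}$ and a *scale*. It separates the numbers $x\le\xi$ from the numbers $x>\xi$. The cuts of each color partition $X$ into *classes*. Initially there are no cuts.

While some class is not a singleton, choose a class whose spanning interval has the largest length $s$ over all colors. Add a cut of that color, with scale $s$, in the open middle third of the interval. Scales never increase, and the new cut is at least $s/3$ from all earlier cuts of its color. Hence, before the insertion, the middle third contains at most one cut of each other color and none of its own. Divide it into $d+1$ equal open intervals, and place the new cut at the center of one that contains no cut. With $\gamma=1/(6d+6)$, it follows that for every $s$,
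$$\text{any two cuts of scale at least } s \text{ are at least } \gamma s \text{ apart.}\tag{2}$$

**The hierarchies.** A cut $\xi$ defines the $d$ hyperplanes $x_1=\xi,\dots,x_d=\xi$. Order the hyperplanes of color $j$ by creation time, breaking ties by axis. To form $T_j$, start from $S$ and split each non-singleton vertex $v$ by the first hyperplane that separates it. If this hyperplane has scale $s$, set $\delta(v)=s\sqrt d$. This label is valid: just before that cut was made, each coordinate projection of $v$ lay in one class, and so had length at most $s$.

*Property 1.* Descendants are split by later hyperplanes, so labels never increase. By (2), a vertex split at scale $s$ is separated by at most $g=d(2/\gamma+1)$ hyperplanes of scale at least $s/2$. Each of them splits at most one vertex of a downward path.

*Property 2.* For $s\le1$, the hyperplanes of color $j$ and scale at least $s$ form a grid. The number of vertices they split is one less than the number of grid cells meeting $S$. By (2), a curve of length $s$ meets $O(1)$ of these cells, so this number is $O(W/s)$, as in (1). Thus the scales in $[s,2s)$ contribute $O(W)$ to the sum of labels, and we conclude as in Section 3.

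*Property 3.* In each of the $d+1$ hierarchies, take the hyperplane that splits the lowest common ancestor of $p$ and $q$. Let $s$ be the smallest of their scales. All of them separate $p$ from $q$, and two are parallel. So (2) gives $\|p-q\|\ge\gamma s$.

*Running time.* There are $O(n)$ cuts. Each takes $O(\log n)$ time, using a heap of classes, a search tree of cuts and binary search in the sorted set $X$. Every gap of $X$ receives one cut of each color. The first hyperplane of color $j$ separating two given points is therefore found by $d$ range-minimum queries on creation times. Each query takes $O(1)$ time after $O(n\log n)$ preprocessing. This hyperplane determines the order of the two points among the leaves, so we can sort $S$ into leaf order. Finally, $T_j$ is the Cartesian tree of the $n-1$ hyperplanes found for consecutive leaves, and is built in linear time. ∎
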